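\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}\def\F{\mathbb{F}}\def\P{\mathbb{P}}
\def\cP{\mathcal{P}}\def\cF{\mathcal{F}}
\def\eps{\varepsilon}
\newcommand{\defi}[1]{\textsf{#1}}

\begin{document}

\title{Weighted flags and a finite criterion for\\ nonlinear Brascamp--Lieb inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a variety with morphisms $\pi_1,\dots,\pi_m$. Slavov's algebro-geometric Brascamp--Lieb conjecture bounds a finite subset of $X$ in terms of its images, assuming a dimension inequality for every subvariety. We prove that it is enough to test subvarieties of computably bounded degree. Hence the polyhedron of admissible exponents is computable, and it is the same in characteristic zero and in large characteristic. The violating subvarieties sweep out a Zariski closed set, and analytic submanifolds impose no further conditions.

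We also prove the counting inequality, with an $\eps$ loss in the exponents, for definable maps in every structure with a well-behaved dimension. This covers polynomial maps over all fields and real-analytic maps on compact manifolds. These results come from one principle: every subvariety, smooth submanifold or finite subset of $X$ is dominated by a weighted flag of sets of bounded complexity.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field, let $X\subset k^N$ be a closed subvariety (possibly reducible), and let $\pi_j:X\to k^{N_j}$, $j=1,\dots,m$, be polynomial maps. The \defi{profile} of a nonempty constructible set $Z\subset X$ is the vector
$(\dim Z;\ \dim\pi_1Z,\dots,\dim\pi_mZ)$.
For $p\in\R_{\geq0}^m$, consider the inequality
\begin{equation}\label{eq:dim}
\dim Z\leq\sum_{j=1}^m p_j\dim\pi_jZ .
\end{equation}
The \defi{Brascamp--Lieb polyhedron} $\cP(X,\pi)$ is the set of $p$ for which \eqref{eq:dim} holds for every irreducible subvariety $Z$. It then holds for every nonempty constructible $Z$, as one sees by passing to a component of top dimension. There are only finitely many profiles, so $\cP(X,\pi)$ is a rational polyhedron.

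We write $A\ll B$ if $A\leq CB$ for a constant $C$, which may depend on the data $(X,\pi)$ and on $p$ and $\eps$ unless we say otherwise. Motivated by frame counts in classical groups, Slavov \cite[Section~1.3]{Slavov} conjectured that for $p\in\cP(X,\pi)\cap(0,1]^m$, all finite sets $S\subset X$ satisfy
\begin{equation}\label{eq:count}
|S|\ll\prod_{j=1}^m|\pi_jS|^{p_j}.
\end{equation}
The linear case is known \cite{BCCT,CDKSY}. In the nonlinear case, the hypothesis ranges over subvarieties of all degrees. This raises the following

\begin{question}\label{Que}
Can $\cP(X,\pi)$ be found by a finite computation? Does the passage from \eqref{eq:dim} to counting require the maps to be algebraic?
\end{question}

For linear maps, Christ, Demmel, Knight, Scanlon and Yelick \cite{CDKSY} give an algorithm. For polynomial maps, the two obvious approaches fail. Testing subspaces of tangent spaces gives the wrong polyhedron (Example \ref{Exa:contact}). Listing the profiles that occur is impossible in positive characteristic, by a theorem of Boege and Yashfe (Remark \ref{Rem:matroid}).

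We answer both parts of Question \ref{Que}, the second up to an $\eps$ in the exponents. A \defi{weighted flag} is a chain $V_1\supset\dots\supset V_r$ of subsets of $X$ of strictly decreasing positive dimensions, together with weights $t_1,\dots,t_r\geq0$. We allow $r=0$. We show that each of the objects in Table \ref{Tab} is dominated by a weighted flag whose complexity is bounded independently of the object.

\begin{table}[htbp]\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}\hline
object in $X$ & measured by & setting & statement\\\hline
subvariety of any degree & dimensions & any characteristic & Theorem \ref{Thm:flag_alg}\\\hline
complex submanifold & dimension, ranks & $k=\C$ & Theorem \ref{Thm:flag_alg}\\\hline
$C^1$ submanifold & dimension, ranks & o-minimal & Theorem \ref{Thm:flag_real}\\\hline
finite set & $\log$ of cardinalities & any tame structure & Theorem \ref{Thm:flag_finite}\\\hline
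\end{tabular}
\caption{Objects dominated by weighted flags}\label{Tab}
\end{table}

\subsection{The finite criterion}

We say that $(X,\pi)$ has \defi{complexity} $\leq M$ if $m,N,N_j\leq M$, the variety $X$ is defined by at most $M$ equations, and these equations and the $\pi_j$ have degree $\leq M$. When $Z$ is a manifold on which $\pi_j$ has constant rank, $\dim\pi_jZ$ denotes that rank.

\begin{theorem}\label{Thm:flag_alg}
There is a computable function $D(M)$ with the following property. Let $(X,\pi)$ have complexity $\leq M$. Let $Z\subset X$ be an irreducible locally closed subvariety of any degree or, if $k=\C$, a complex submanifold on which each $\pi_j$ has constant rank. Then there is a weighted flag of irreducible closed subvarieties $V_i\subset X$ of degree $\leq D(M)$, each meeting $Z$, such that
\begin{equation}\label{eq:dominate}
\dim Z=\sum_i t_i\dim V_i,\qquad
\dim\pi_jZ\geq\sum_i t_i\dim\pi_jV_i\ \text{ for all $j$},\qquad \sum_i t_i\leq1 .
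\end{equation}
\end{theorem}

See Section \ref{Sec:manifolds} for the proof. Example \ref{Exa:abelian} shows that fractional weights are needed. The first part of Question \ref{Que} is answered by the following consequence, proved in Section \ref{Sec:criterion}.

\begin{theorem}\label{Thm:criterion}
Let $(X,\pi)$ have complexity $\leq M$.
\begin{itemize}
\item[a)] If \eqref{eq:dim} holds for the irreducible subvarieties of degree $\leq D(M)$, then $p\in\cP(X,\pi)$. For $k=\C$, it then also holds for all complex submanifolds as in Theorem \ref{Thm:flag_alg}.
\item[b)] The space of coefficients of $(X,\pi)$ splits into finitely many constructible sets defined over $\Z$, on each of which $\cP(X,\pi)$ is constant. These sets and polyhedra can be computed from $M$, and they serve in all characteristics at once.

In particular, an algorithm computes $\cP(X,\pi)$ for data over $\overline\Q$ or $\overline\F_\ell$. For data over $\Z$, the polyhedron in characteristic $\ell$ equals the one in characteristic $0$ for all $\ell$ beyond a computable bound.
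\item[c)] Fix $p$. The union $\Sigma$ of all irreducible closed subvarieties that violate \eqref{eq:dim} is Zariski closed. Each of its points lies on a violating subvariety of degree $\leq(1+M^2)^MD(M)$.
\end{itemize}
\end{theorem}

Part c) says that there is a largest open subset of $X$ on which the dimension condition holds. It is analogous to the openness theorem of Bombieri, Masser and Zannier for anomalous subvarieties of tori \cite{BMZ}.

\subsection{Tame structures}

In a first-order structure, ``definable'' will mean definable with parameters. We call the structure \defi{tame} if its nonempty definable sets carry a dimension, with values in $\Z_{\geq0}$, such that:
\begin{itemize}
\item[(D1)] $\dim V=0$ exactly when $V$ is finite, and $\dim(V\cup V')=\max(\dim V,\dim V')$;
\item[(D2)] in a definable family $(V_b)$, each set $\{b\mid\dim V_b=e\}$ is definable;
\item[(D3)] if all fibers of a definable surjection $V\to W$ have dimension $e$, then $\dim V=\dim W+e$;
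\item[(D4)] the finite members of a definable family have bounded size.
\end{itemize}
Algebraically closed fields, o-minimal structures, $p$-adic fields and groups of finite Morley rank are tame \cite{vdD89,vdD98,BN}. For a definable set $X$ and definable maps $\pi_j$ on $X$, let $\cP(X,\pi)$ be the set of $p$ such that \eqref{eq:dim} holds for all nonempty definable $Z\subset X$.

\begin{theorem}\label{Thm:flag_real}
Let $X\subset\R^N$ and $\pi_1,\dots,\pi_m$ be definable in an o-minimal expansion of the real field. There are finitely many definable families with the following property. For every $C^1$ submanifold $Z\subset X$, definable or not, on which each $\pi_j$ is $C^1$ of constant rank, some weighted flag of members of these families satisfies \eqref{eq:dominate}. Consequently, $p\in\cP(X,\pi)$ if and only if \eqref{eq:dim} holds for all such $Z$.
\end{theorem}

The proof is in Section \ref{Sec:manifolds}. For finite sets we obtain the same statement with an error term.

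\begin{theorem}\label{Thm:flag_finite}
Let $X$ and $\pi_1,\dots,\pi_m$ be definable in a tame structure, and let $\eps>0$. There are a constant $C$ and finitely many definable families such that, for every nonempty finite $S\subset X$, some weighted flag of members of these families satisfies
\begin{align*}
\log|S|&\leq\sum_i t_i\dim V_i+\eps\log|S|+C,\\
\log|\pi_jS|&\geq\sum_i t_i\dim\pi_jV_i-\eps\log|S|-C\qquad\text{for all $j$}.
\end{align*}
The constant is uniform when $(X,\pi)$ varies in a definable family. For algebraic data of complexity $\leq M$, it depends only on $M$ and $\eps$, and the $V_i$ can be taken irreducible.
\end{theorem}

\begin{corollary}\label{Cor:BL}
In the setting of Theorem \ref{Thm:flag_finite}, let $p\in\cP(X,\pi)$. Then, with the same uniformity, all finite $S\subset X$ satisfy
\begin{equation}\label{eq:count_eps}
|S|\ll\prod_{j=1}^m|\pi_jS|^{p_j+\eps}.
\end{equation}
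Conversely, for algebraic data over $\overline\F_\ell$, if \eqref{eq:count_eps} holds for every $\eps>0$, then $p\in\cP(X,\pi)$.
\end{corollary}

See Section \ref{Sec:finite} for the proofs. Real-analytic maps on a compact analytic manifold are definable in the o-minimal structure $\R_{\mathrm{an}}$, so the corollary applies to them. By Theorem \ref{Thm:criterion}, the exponents that are valid over $\overline\F_\ell$ up to $\eps$ can be computed. Theorem \ref{Thm:flag_finite} can give more than the corollary; see Example \ref{Exa:SL2}.

\begin{remark}
An arbitrary field embeds in its algebraic closure. So Corollary \ref{Cor:BL} proves Slavov's conjecture, with a constant independent of the field, at every interior point of $\cP(X,\pi)$. On the boundary we do not remove the $\eps$, and the endpoint form of \eqref{eq:count} is not proved here.
\end{remark}

\subsection{Pinned configurations}

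Let $Y_1,\dots,Y_v$ be $C^1$ manifolds, and let $F_1,\dots,F_u$ be $C^1$ functions on an open subset of $Y_1\times\dots\times Y_v$, all definable in an o-minimal expansion of the real field. Alternatively, let the $Y_i$ be smooth affine varieties over $k$ and the $F_e$ regular functions. Write $d_iF_e$ for the differential of $F_e$ in the $i$-th variable. Call $x=(x_1,\dots,x_v)$ \defi{pinned} if, for each $i$, the forms $d_iF_1,\dots,d_iF_u$ at $x$ span the cotangent space of $Y_i$. Informally, no $x_i$ can move alone without changing some $F_e$.

\begin{corollary}\label{Cor:pinned}
Suppose that each $F_e$ involves at most $a$ of the variables. For finite sets $E_i\subset Y_i$, the number of pinned $x\in E_1\times\dots\times E_v$ with prescribed values $F_1(x),\dots,F_u(x)$ is
\[\ll\prod_{i=1}^v|E_i|^{1-1/a+\eps},\]
uniformly in these values.
\end{corollary}

The proof is in Section \ref{Sec:pinned}, and Example \ref{Exa:pinned} shows that $1-1/a$ cannot be lowered. The same exponent appears in the bound of Paturi, Pudl\'ak and Zane for isolated solutions of Boolean formulas \cite{PPZ}.

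For instance, let $B$ be a non-degenerate symmetric form on $k^n$, with $\operatorname{char}k\neq2$. Every basis is pinned for the functions $B(x_i,x_j)$. So a finite set $E$ contains $\ll|E|^{n/2+\eps}$ bases with a given Gram matrix, in agreement with the exponent predicted in \cite{Slavov}. Likewise, a finite subset $E$ of a compact real-analytic Riemannian $d$-manifold spans $\ll|E|^{(d+1)/2+\eps}$ geodesic simplices with given edge lengths. Here we count the simplices in which no vertex lies on the cut locus of another and the $d$ edge directions at each vertex are independent.

\subsection{Earlier work and the method}

For linear maps, Valdimarsson \cite{Val} showed that it suffices to test the lattice generated by the kernels; see also \cite{CDKSY}. Our test sets are a nonlinear version of this lattice, truncated at an explicit depth. Johnsrude \cite{Johnsrude} proves discrete nonlinear inequalities over $\Z$ under hypotheses on the differentials.

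Comparing sizes with dimensions by passing to fibers and images of an extremal subvariety goes back to Larsen and Pink \cite{LP}. Hrushovski and Wagner \cite{HW} formulated their argument for abstract dimension functions, and it underlies the product theorems of \cite{BGT,PS}. Hrushovski \cite[Section~6]{Hr} proves an inequality of this kind for binary relations with one-dimensional fibers, and asks about other fiber dimensions. These results compare size and dimension through a single ratio. We use a sequence of ratios, arranged like the slopes of a Harder--Narasimhan filtration \cite{HN}.

The idea is as follows. Choose $V\subset X$ so that restricting our object to $V$ costs as little as possible per unit of codimension, say $\theta$. Then restricting it to $\pi_j^{-1}(\pi_jV)$ costs at least $\theta$ per unit of codimension. So the $j$-th image of the object also shrinks at least at the rate $\theta$. Repeat inside $V$; the rate can only increase. Section \ref{Sec:lemma} turns this into a process with a bounded number of steps, which is what bounds the degrees.

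\section{Examples}

\begin{example}\label{Exa:contact}
Let $X=\C^3$, with
\[\pi_1=(y,z),\qquad\pi_2=(x,\,z-xy),\qquad\pi_3=(x-y,\,2z-x^2).\]
The fibers are the integral curves of $\xi_1=\partial_x$, $\xi_2=\partial_y+x\partial_z$ and $\xi_1+\xi_2$. At every point, each $d\pi_j$ has rank $1$ on the plane spanned by $\xi_1,\xi_2$. So the linearized form of \eqref{eq:dim} fails for $p=(\frac12,\frac12,\frac12)$.

However, $p\in\cP(X,\pi)$. A curve is contracted by at most one $\pi_j$. A surface with two one-dimensional images would be tangent to $\xi_1$ and $\xi_2$, hence to $[\xi_1,\xi_2]=\partial_z$, which is impossible. Finally, $X$ has profile $(3;2,2,2)$.
\end{example}

\begin{remark}\label{Rem:matroid}
Let $X=k^N$, with all its coordinate projections. A matroid on $N$ elements is algebraic over $k$ exactly when its rank function is the profile of an irreducible subvariety. Boege and Yashfe \cite{BY} prove that this is undecidable in each positive characteristic. So there is no computable bound for the degree needed to realize a given profile, although there is one for the degree needed to dominate it in the sense of \eqref{eq:dominate}.
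\end{remark}

\begin{example}\label{Exa:abelian}
Let $A$ be a simple complex abelian surface, and let $X=A\times A$ with the maps $a$, $b$, $a+b$ (restricted to suitable affine open sets). If $\Gamma$ is a small piece of a complex one-parameter subgroup, then a translate of $\Gamma\times\Gamma$ has profile $(2;1,1,1)$. An algebraic surface with this profile would be a product $C_1\times C_2$ of curves with $\dim(C_1+C_2)=1$. The stabilizer of $C_1$ would then contain an elliptic curve, so there is no such surface. Here \eqref{eq:dominate} holds with $V_1=X$ and $t_1=\frac12$.
\end{example}

\begin{example}\label{Exa:SL2}
Let $X=\{(x_1,x_2)\in k^2\times k^2\mid\det(x_1,x_2)=1\}$, with its two projections. The fibers force $p_1,p_2\geq1$, so Corollary \ref{Cor:BL} gives nothing. Two distinct values of $x_1$ determine $x_2$, so every surface in $X$ has an image of dimension $2$. Hence $X$ and all its surfaces satisfy \eqref{eq:dim} for both $p=(1,\frac12)$ and $p=(\frac12,1)$. Each curve satisfies it for one of the two. A flag contains at most one curve, so Theorem \ref{Thm:flag_finite} gives $|X\cap E^2|\ll|E|^{3/2+\eps}$. The exponent $3/2$ is the sharp one \cite{Slavov}.
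\end{example}

\begin{example}\label{Exa:pinned}
Let $Y_i=\R$, split the $v$ variables into blocks of size $a$, and require each block to sum to $0$. All solutions are pinned. For $E_i=E=\{-R,\dots,R\}$, their number has order $|E|^{v(1-1/a)}$.
\end{example}

\section{The flag lemma}\label{Sec:lemma}

Fix integers $n,L\geq1$ and a real number $\gamma\geq0$. A \defi{system} is a set of \defi{configurations} with a transitive relation $\leq$. Each configuration $A$ has a \defi{level} in $\{0,\dots,L\}$, integers $0\leq d_j(A)\leq d(A)\leq n$, and real numbers $h(A),h_j(A)\geq0$, for $j=1,\dots,m$. The functions $d,d_j,h,h_j$ are nondecreasing with respect to $\leq$, and we require:
\begin{itemize}
\item[(A1)] For every $A$ there is a $P\leq A$ of level $0$ with $d(P)=0$. If $d(A)=0$, then $h(A)\leq\gamma$.
\item[(A2)] If $B\leq A$ both have level $\leq s<L$, then for each $j$ there is a $B'\leq A$ of level $\leq s+1$ with
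\[d(A)-d(B')\geq d_j(A)-d_j(B),\qquad h(A)-h(B')\leq h_j(A)-h_j(B)+\gamma .\]
\end{itemize}
In the applications, a configuration is a piece of our object together with a definable set containing it. The functions $h,h_j$ measure the piece, and $d,d_j$ measure the definable set.

\begin{proposition}\label{Prop:flag}
Let $A_0$ have level $0$ and $h(A_0)\leq H$. Let $\eta>0$ satisfy $(H/\eta+1)^n\leq L$. Then there are configurations $A_0\geq A_1\geq\dots\geq A_r$ with $d(A_0)>\dots>d(A_r)=0$, and weights $t_1,\dots,t_r\geq0$, such that
\[h(A_0)\leq\sum_it_i\,d(A_{i-1})+n^3\eta+\gamma,\qquad
h_j(A_0)\geq\sum_it_i\,d_j(A_{i-1})-n\gamma\quad\text{for all $j$}.\]
Suppose moreover that $\gamma=0$, that $\eta<n^{-3}$, that $h$ and the $h_j$ take integer values, and that $h\leq d$. Then we can arrange that $h(A_0)=\sum_it_i\,d(A_{i-1})$ and $\sum_it_i\leq1$.
\end{proposition}

\begin{proof}
If $d(A_0)=0$, take $r=0$. Otherwise, consider chains $A_0\geq\dots\geq A_r$ along which $d$ strictly decreases to $0$; thus $r\leq n$. For a function $f$, write $\Delta_if=f(A_{i-1})-f(A_i)$. The \defi{slopes} of the chain are
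\[\theta_i=\Delta_ih/\Delta_id\in[0,H].\]

\textbf{Claim.} Some chain satisfies, for all $i$ and $j$,
\begin{align}
\theta_{i+1}&\geq\theta_i-n\eta\qquad(i<r),\label{eq:convex}\\
\Delta_ih_j&\geq(\theta_i-\eta)\,\Delta_id_j-\gamma.\label{eq:image}
\end{align}

\begin{proof}[Proof of Claim]
Start with the chain $A_0\geq P$ from (A1). While one of the conditions fails, modify the chain as follows.

If \eqref{eq:convex} fails at $i$, delete $A_i$. The new $i$-th slope is a weighted average of $\theta_i$ and $\theta_{i+1}$, in which $\theta_{i+1}$ has weight at least $1/n$. So it is less than $\theta_i-\eta$.

Suppose that \eqref{eq:image} fails for $i$ and $j$. Since $\Delta_ih_j\geq0$, both $\theta_i-\eta$ and $\Delta_id_j$ are positive. Apply (A2) to $A_i\leq A_{i-1}$. We obtain $B'\leq A_{i-1}$ with $d(A_{i-1})-d(B')\geq\Delta_id_j>0$ and
\[h(A_{i-1})-h(B')\leq\Delta_ih_j+\gamma<(\theta_i-\eta)\,\Delta_id_j\leq(\theta_i-\eta)\bigl(d(A_{i-1})-d(B')\bigr).\]
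Replace $A_i,\dots,A_r$ by $B'$, followed by a configuration from (A1) if $d(B')>0$. Again the new $i$-th slope is less than $\theta_i-\eta$.

Neither modification changes $\theta_1,\dots,\theta_{i-1}$. So each one strictly decreases the vector
\[\bigl(\lfloor\theta_1/\eta\rfloor,\dots,\lfloor\theta_r/\eta\rfloor,0,\dots,0\bigr)\in\{0,\dots,\lfloor H/\eta\rfloor\}^n\]
in lexicographic order. There are at most $L$ such vectors. Thus, if $s$ modifications have been made, then $s<L$. All members of the chain then have level $\leq s$, so (A2) is available whenever we need it. The process stops at a chain with the required properties.
\end{proof}

Take a chain as in the Claim. Set $\tau_0=0$ and
\[\tau_i=\max\Bigl(0,\ \min_{i'\geq i}\theta_{i'}-\eta\Bigr),\qquad t_i=\tau_i-\tau_{i-1}\geq0 .\]
By \eqref{eq:convex}, $\tau_i\geq\theta_i-n^2\eta$. By \eqref{eq:image} and $\Delta_ih_j\geq0$, we have $\Delta_ih_j\geq\tau_i\Delta_id_j-\gamma$. Summing over $i$ and using $h(A_r)\leq\gamma$ gives
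\[h(A_0)\leq\sum_i\tau_i\Delta_id+n^3\eta+\gamma,\qquad h_j(A_0)\geq\sum_i\tau_i\Delta_id_j-n\gamma .\]
For $f=d$ or $f=d_j$ we have $f(A_r)=0$, so $\sum_i\tau_i\Delta_if=\sum_it_if(A_{i-1})$. This proves the first assertion.

Under the additional hypotheses, $\theta_{i+1}-\theta_i$ and $\Delta_ih_j-\theta_i\Delta_id_j$ are fractions with denominator at most $n^2$. Both are at least $-n\eta>-n^{-2}$, so both are nonnegative. We may therefore take $\tau_i=\theta_i$ instead. Since $h(A_r)=0$, this gives the equality for $h(A_0)$, and $\sum_it_i=\theta_r=h(A_{r-1})/d(A_{r-1})\leq1$.
\end{proof}

\section{Regular sets}

Let $(X,\pi)$ be definable in a tame structure, and let $n\geq\max(1,\dim X)$. For a nonempty definable $V\subset X$, let $e_j(V)$ be the largest dimension of a fiber of $\pi_j|_V$. Splitting $V$ by fiber dimension and using (D1)--(D3) gives
\begin{equation}\label{eq:fiber}
\dim\pi_jV\leq\dim V\leq\dim\pi_jV+e_j(V).
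\end{equation}
Call $V$ \defi{regular} if the second inequality is an equality for every $j$. For nonempty definable sets $V'\subset V$, put
\[U_j(V,V')=V\cap\pi_j^{-1}(\pi_jV').\]
If $V$ is regular, then \eqref{eq:fiber} applied to $U_j(V,V')$ gives
\begin{equation}\label{eq:codim}
\dim V-\dim U_j(V,V')\geq\dim\pi_jV-\dim\pi_jV' .
\end{equation}

In the algebraic case we use three standard facts, for which see \cite{Heintz}.
\begin{itemize}
\item[(E1)] Quantifier elimination for algebraically closed fields is effective, uniformly in the characteristic.
\item[(E2)] The degrees of the irreducible components of a zero set of polynomials of degree $\leq\delta$ in $k^N$ sum to at most $\delta^N$.
\item[(E3)] An irreducible subvariety of $k^N$ of degree $\delta$ is the zero set of $N+1$ polynomials of degree $\leq\delta$.
\end{itemize}
Dimension is also given by an explicit first-order formula. Namely, a constructible set has dimension $\geq e$ if and only if, for some coordinate projection to $k^e$, some $e+1$ translates of its image cover $k^e$. This holds because $e+1$ general translates of a proper closed subset of $k^e$ have empty intersection.

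\begin{lemma}\label{Lem:tower}
There are collections $\cF_0\subset\cF_1\subset\cdots$ of regular subsets of $X$ and integers $K_0\leq K_1\leq\cdots$ such that:
\begin{itemize}
\item[a)] $\cF_s$ is contained in finitely many definable families, and its finite members have size $\leq K_s$;
\item[b)] $\cF_0$ contains all singletons, and $X$ is a union of at most $K_0$ members of $\cF_0$;
\item[c)] if $V'\subset V$ belong to $\cF_s$, then each $U_j(V,V')$ is a union of at most $K_s$ members of $\cF_{s+1}$.
\end{itemize}
The $K_s$ are uniform when $(X,\pi)$ varies in a definable family. For algebraic data of complexity $\leq M$, the members of $\cF_s$ can be taken irreducible and locally closed, with their degrees and $K_s$ bounded by a computable function of $M$ and $s$.
\end{lemma}

\begin{proof}
We first split a nonempty definable set $V$ into regular pieces. The number
\[\omega(V)=\sum_j\bigl(\dim\pi_jV+e_j(V)\bigr)\leq2mn\]
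does not increase on passing to a subset. Suppose that regularity fails for $j$. Let $V^+$ be the union of the fibers of $\pi_j|_V$ of dimension $e_j(V)$, and let $V^-=V\setminus V^+$. By (D3),
\[\dim\pi_jV^+\leq\dim V-e_j(V)<\dim\pi_jV,\]
while $e_j(V^-)<e_j(V)$. So both parts have smaller $\omega$. After at most $2mn$ rounds of splitting, all pieces are regular. By (D2), if $V$ ranges over a definable family, then the pieces lie in finitely many definable families.

Let $\cF_0$ consist of the singletons and the pieces of $X$. Obtain $\cF_{s+1}$ from $\cF_s$ by adding the pieces of all the sets $U_j(V,V')$ in c). Then (D4) supplies $K_s$. The construction can be carried out with $(X,\pi)$ depending on parameters, which gives the uniformity.

In the algebraic case, we also write each piece as a finite union of irreducible locally closed sets, at the start and after each round. This does not increase $\omega$, so the process still stops. By (E1)--(E3) and the formula for dimension, each operation produces a computably bounded number of sets. They are described by computably bounded numbers of polynomials of computably bounded degrees.
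\end{proof}

\section{Finite sets}\label{Sec:finite}

Let $0<\kappa\leq1$. A nonempty finite set $T\subset X$ is \defi{balanced} if, for each $j$, every nonempty fiber of $\pi_j|_T$ has at least $\kappa|T|/|\pi_jT|$ elements.

\begin{lemma}\label{Lem:balanced}
Every nonempty finite $T_0\subset X$ has a balanced subset $T$ with $|T|\geq|T_0|^{1-m\kappa}$.
\end{lemma}

\begin{proof}
Choose a nonempty $T\subset T_0$ that maximizes $\phi(T)=|T|\prod_j|\pi_jT|^{-\kappa}$. Then $|T|\geq\phi(T)\geq\phi(T_0)\geq|T_0|^{1-m\kappa}$. Let $F$ be a nonempty fiber of $\pi_j|_T$. If $F=T$, the required bound is clear. Otherwise $\phi(T\setminus F)\leq\phi(T)$ gives
\[1-\frac{|F|}{|T|}\leq\Bigl(1-\frac1{|\pi_jT|}\Bigr)^{\kappa}\leq1-\frac{\kappa}{|\pi_jT|}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:flag_finite}]
We may assume that $\eps\leq1$ and $|S|\geq2$. Set
\[H=\log|S|,\quad\eta=\frac{\eps H}{2n^3},\quad L=\Bigl\lceil\Bigl(\frac{2n^3}{\eps}+1\Bigr)^n\Bigr\rceil,\quad\kappa=\frac{\eps}{4mn},\quad\gamma=m\kappa H+\log\frac{K_L}{\kappa}.\]
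Note that $L$ does not depend on $S$.

A configuration is a pair $(T,V)$, where $V\in\cF_L$ and $T\subset S\cap V$ is balanced. Its level is the least $s$ with $V\in\cF_s$. Order the pairs by inclusion in both entries, and put
\[d=\dim V,\qquad d_j=\dim\pi_jV,\qquad h=\log|T|,\qquad h_j=\log|\pi_jT| .\]
Axiom (A1) follows from the pairs $(\{x\},\{x\})$ and Lemma \ref{Lem:tower}a).

For (A2), let $B=(T',V')\leq A=(T,V)$ have level $\leq s<L$. Since $T$ is balanced, the set $T_1=T\cap\pi_j^{-1}(\pi_jT')$ satisfies
\[|T_1|\geq\kappa\,|T|\,\frac{|\pi_jT'|}{|\pi_jT|}.\]
It lies in $U_j(V,V')$. By Lemma \ref{Lem:tower}c), some $V''\in\cF_{s+1}$ contained in $U_j(V,V')$ contains at least $|T_1|/K_L$ points of $T_1$. Lemma \ref{Lem:balanced} gives a balanced $T''\subset T_1\cap V''$ with
\[\log|T''|\geq\log|T_1|-\log K_L-m\kappa H\geq h(A)-h_j(A)+h_j(B)-\gamma .\]
Together with \eqref{eq:codim}, this proves (A2) for $B'=(T'',V'')$.

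In the same way, Lemmas \ref{Lem:tower}b) and \ref{Lem:balanced} give a configuration $A_0$ of level $0$ with $H-\gamma\leq h(A_0)\leq H$. Also $h_j(A_0)\leq\log|\pi_jS|$. Apply Proposition \ref{Prop:flag}, and let $V_i$ be the second entry of $A_{i-1}$. The two error terms are $n^3\eta+2\gamma$ and $n\gamma$. Each is at most $\eps H+2n\log(K_L/\kappa)$. The uniformity statements follow from those in Lemma \ref{Lem:tower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:BL}]
Use Theorem \ref{Thm:flag_finite} with a small $\eps'$, and apply \eqref{eq:dim} to each $V_i$. This gives
\[\log|S|\leq\sum_jp_j\log|\pi_jS|+\Bigl(1+\sum_jp_j\Bigr)(\eps'\log|S|+C),\]
which implies \eqref{eq:count_eps} when $\eps'$ is small enough.

For the converse, let $Z$ be an irreducible subvariety, and let $\F_q$ run over the finite fields over which $Z$ and $\pi$ are defined. For $S=Z(\F_q)$ and large $q$, the Lang--Weil estimate \cite{LW} gives $|S|\gg_Z q^{\dim Z}$ and $|\pi_jS|\ll_Z q^{\dim\pi_jZ}$. Let $q\to\infty$ and then $\eps\to0$.
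\end{proof}

\section{Subvarieties and submanifolds}\label{Sec:manifolds}

We treat Theorems \ref{Thm:flag_alg} and \ref{Thm:flag_real} together. If $Z$ is a subvariety, a \defi{patch} is an irreducible locally closed subset of $Z$. If $Z$ is a complex or $C^1$ submanifold, a patch is a nonempty submanifold of $Z$ of the same kind on which each $\pi_j$ has constant rank. In all cases $Z$ and its points are patches. Put $h(T)=\dim T$ and $h_j(T)=\dim\pi_jT$. These integers are nondecreasing with respect to inclusion.

\begin{lemma}\label{Lem:patch}
Let $T$ be a patch.
\begin{itemize}
\item[a)] If $T$ lies in a definable set $V$, then $h(T)\leq\dim V$.
\item[b)] If finitely many definable sets cover $T$, then one of them contains a patch $T^*\subset T$ with $h(T^*)=h(T)$.
\item[c)] If $T'\subset T$ is a patch, then $T\cap\pi_j^{-1}(\pi_jT')$ contains a patch of dimension at least $h(T)-h_j(T)+h_j(T')$.
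\end{itemize}
\end{lemma}

\begin{proof}
For subvarieties, a) and b) are clear. Since $T$ is irreducible, each nonempty fiber of $\pi_j|_T$ has dimension at least $h(T)-h_j(T)$. This gives c).

Now consider manifolds. Some coordinate projection to $\R^{h(T)}$ or $\C^{h(T)}$ maps $T$ onto a set with nonempty interior, which gives a).

Definable sets are finite unions of sets that are locally closed in the Euclidean topology. If finitely many locally closed sets cover $T$, one of them is dense in a nonempty open subset of $T$. Being locally closed, it contains a nonempty open subset of $T$. This gives b).

For c), take $z\in T'$. By the constant rank theorem, $\pi_j$ maps a small neighborhood $T_0$ of $z$ in $T$ submersively onto a manifold $W$ of dimension $h_j(T)$. It maps a smaller neighborhood of $z$ in $T'$ onto a submanifold $W'\subset W$ of dimension $h_j(T')$. The preimage of $W'$ in $T_0$ is a manifold of dimension $h(T)-h_j(T)+h_j(T')$. On a nonempty open subset of it, all the maps have constant rank.
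\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm:flag_alg} and \ref{Thm:flag_real}]
Set $H=n$, $\eta=1/(2n^3)$, $L=(2n^4+1)^n$ and $\gamma=0$. A configuration is a pair $(T,V)$, where $V\in\cF_L$ and $T\subset V$ is a patch. Define levels, the order, $d$ and $d_j$ as in Section \ref{Sec:finite}.

Lemma \ref{Lem:patch}a) gives $h\leq d$, and (A1) follows. For $(T',V')\leq(T,V)$ of level $\leq s<L$, Lemma \ref{Lem:patch}c) gives a patch inside $T\cap U_j(V,V')$. By Lemmas \ref{Lem:tower}c) and \ref{Lem:patch}b), we can shrink it, without lowering its dimension, so that it lies in a member of $\cF_{s+1}$ contained in $U_j(V,V')$. With \eqref{eq:codim}, this proves (A2).

Similarly, there is an $A_0$ of level $0$ with $h(A_0)=\dim Z$ and $h_j(A_0)\leq\dim\pi_jZ$. The second part of Proposition \ref{Prop:flag} now gives \eqref{eq:dominate} for a flag of members of $\cF_L$. Each member contains a patch, and so meets $Z$.

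For Theorem \ref{Thm:flag_alg}, take $n=M$ and replace the $V_i$ by their Zariski closures, which have the same profiles. Lemma \ref{Lem:tower} bounds their degrees by a computable function $D(M)$.

It remains to check the last sentence of Theorem \ref{Thm:flag_real}. If every $V_i$ satisfies \eqref{eq:dim}, then by \eqref{eq:dominate} so does $Z$. Conversely, by $C^1$ cell decomposition \cite{vdD98}, a nonempty definable set $V$ contains a $C^1$ submanifold of the same dimension on which each $\pi_j$ is $C^1$ of constant rank. This rank is at most $\dim\pi_jV$.
\end{proof}

\section{Proof of the finite criterion}\label{Sec:criterion}

We now prove Theorem \ref{Thm:criterion}. Write $D=D(M)$. Part a) follows from Theorem \ref{Thm:flag_alg}, since $Z$ satisfies \eqref{eq:dim} whenever all the $V_i$ do.

\subsection{Computing the polyhedron}

Let $\Pi$ be the set of profiles of the nonempty sets
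\[X\cap\{f_0=\dots=f_N=0\},\qquad\deg f_i\leq D .\]
By part a) and (E3), $\cP(X,\pi)$ is cut out by the inequalities \eqref{eq:dim} coming from $\Pi$. Fix $\rho\in\{0,\dots,M\}^{m+1}$. The statement $\rho\in\Pi$ is a first-order formula in the coefficients of $(X,\pi)$, which we can write down from $M$ and $\rho$. By (E1), we can convert it into a Boolean combination of polynomial equations over $\Z$, valid in every characteristic. These finitely many conditions give the required partition and algorithm.

For data over $\Z$, each of the equations becomes $c=0$ for an explicit integer $c$. It has the same truth value in characteristic $0$ and in every characteristic $\ell>|c|$. This proves part b).

\subsection{The violating locus}

Embed $X$ in $\P^N\times\P^{N_1}\times\dots\times\P^{N_m}$ by $(\mathrm{id},\pi_1,\dots,\pi_m)$; it is open in its closure $\overline X$. Let $\mathcal H$ be the hyperplane class of the Segre embedding, and let $\mathcal H_j$ be the pullback of the hyperplane class of $\P^{N_j}$. For an irreducible $V\subset\overline X$ of dimension $z$ and for $w<z$, the number
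\[I_{j,w}(V)=\mathcal H_j^{w+1}\cdot\mathcal H^{z-w-1}\cdot V\]
is nonnegative. It vanishes exactly when the image of $V$ in $\P^{N_j}$ has dimension $\leq w$. By B\'ezout's theorem, a subvariety of $X$ of degree $\leq D$ has $\mathcal H$-degree at most $D'=(1+M^2)^MD$.

Fix integers $0\leq w_j\leq z\leq M$ with $z>\sum_jp_jw_j$. Consider the effective $z$-cycles on $\overline X$ of $\mathcal H$-degree $\leq D'$ on which $I_{j,w_j}$ vanishes for every $j$ with $w_j<z$. The Chow variety of cycles of bounded degree is projective, and multidegrees are locally constant on it \cite[Section~I.3]{Kollar}. So the union of the supports of these cycles is closed. Take the union over all choices of $(z;w_1,\dots,w_m)$ and intersect with $X$. We obtain a closed set $\Sigma'\subset X$.

By nonnegativity, each component of one of these cycles satisfies the same vanishing conditions. If it meets $X$, it therefore gives a violating subvariety of degree $\leq D'$. Thus $\Sigma'\subset\Sigma$, and it remains to prove the reverse inclusion.

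By construction, $\Sigma'$ contains every violating subvariety of degree $\leq D$. Suppose that an irreducible violating subvariety $Z$ is not contained in $\Sigma'$. Apply Theorem \ref{Thm:flag_alg} to $Z\setminus\Sigma'$, which has the same profile as $Z$. Some $V_i$ must violate \eqref{eq:dim}, so $V_i\subset\Sigma'$. But $V_i$ meets $Z\setminus\Sigma'$, a contradiction. This proves part c). \qed

\section{Pinned configurations}\label{Sec:pinned}

\begin{proof}[Proof of Corollary \ref{Cor:pinned}]
Let $X$ be the set of pinned points with the prescribed values of the $F_e$, and let $\pi_i$ be the projection to $Y_i$. These sets form a definable family. By Corollary \ref{Cor:BL}, it suffices to check \eqref{eq:dim} with all $p_i=1-1/a$. The linear algebra below extends the case of the orthogonal group in \cite[Section~5.1]{Slavov}.

Let $Z\subset X$ be nonempty and definable, and let $\Lambda$ be the tangent space at a general point of a smooth piece of $Z$ of top dimension. Then $\dim\Lambda=\dim Z$ and $\dim d\pi_i(\Lambda)\leq\dim\pi_iZ$. Let $\lambda_{e,i}$ be the restriction of $d_iF_e$ to $\Lambda$. It factors through $d\pi_i(\Lambda)$. Since $F_e$ is constant on $Z$, we have $\sum_i\lambda_{e,i}=0$. Define
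\[\Lambda_0=\Lambda,\qquad\Lambda_e=\Lambda_{e-1}\cap\bigcap_i\ker\lambda_{e,i},\qquad J_e=\{i\mid\lambda_{e,i}\neq0\text{ on }\Lambda_{e-1}\}.\]
The point is pinned, so $\Lambda_u=0$. The forms $\lambda_{e,i}$ with $i\in J_e$ sum to zero on $\Lambda_{e-1}$, and $|J_e|\leq a$. Therefore
\[\dim\Lambda_{e-1}/\Lambda_e\leq\max(|J_e|-1,0)\leq(1-1/a)\,|J_e| .\]
For fixed $i$, the forms $\lambda_{e,i}$ with $i\in J_e$ are linearly independent: each is nonzero on $\Lambda_{e-1}$, where the earlier ones vanish. Hence $\sum_e|J_e|\leq\sum_i\dim d\pi_i(\Lambda)$. Summing over $e$ gives
\[\dim Z\leq(1-1/a)\sum_i\dim\pi_iZ .\qedhere\]
\end{proof}

\end{document}
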